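\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cab}[1]{{}^{(#1)}\!P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Planar algebras, cabling and Hopf--Galois actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05, 16S40, 46L37}

\begin{abstract}
For every finite-dimensional Hopf algebra $H$ over any field, we embed the planar algebra of the Drinfeld double of $H$ in the two-cabling of the planar algebra of $H^*$, perturbed by the modular function. The perturbation cannot in general be dropped. We identify the image as an intersection of two cablings and find all intermediate planar algebras. We also classify the morphisms from the planar algebra of one Hopf algebra to any cabling of that of another.
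\end{abstract}
\maketitle

\section{Introduction}

Our starting point is a theorem of De and Kodiyalam \cite{DK}. For a semisimple and cosemisimple Hopf algebra $H$ over an algebraically closed field, they embed the planar algebra $P(D(H))$ of the Drinfeld double in the two-cabling $\cab2(H^*)$, and they describe the image as a space of fixed points. They close by asking whether $P(D(H))$ is, in some precise sense, the `smallest' planar algebra mapping into both $\cab2(H^*)$ and $\cab2(H^{op})$.

Throughout, $\kk$ is an arbitrary field, all Hopf algebras are finite-dimensional, and $H$ is a Hopf algebra of dimension $n$. We refer to the setting of \cite{DK} as \emph{the semisimple case}.

We remove all the hypotheses on $H$ and $\kk$ from their theorem. Two adjustments are needed, and we show that neither can be avoided in general. If $S^2\neq id$, a full turn of a box must be allowed to act non-trivially. If $H$ is not unimodular, one cup and one cap of the cabling are multiplied by the modular function and its inverse. For the group algebra of a finite group, in any characteristic, neither adjustment is needed.

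The embedding is one instance of a classification. For all Hopf algebras $K$ and all $m$, the morphisms from $P(K)$ to perturbations of $\cab m(H^*)$ correspond to certain Galois actions of $K$ on an explicit algebra of dimension $n^m$. This also answers the question above: the two cablings lie in one tensor planar algebra, and $P(D(H))$ is their intersection. Without that ambient planar algebra it need be neither initial nor final, even for the Klein four-group. Finally, the planar algebras between $P(D(H))$ and the cabling correspond to the Hopf subalgebras of $H$.

Since \cite{DK}, De \cite{De} has realised the double of a Kac algebra by a subfactor construction, and other subalgebras of cablings have been built from biunitaries in \cite{KSS}. Both papers work with $C^*$-algebras. Planar algebras of invariants go back to Banica \cite{Ba}. Tarrago and Wahl \cite{TW} show that every subfactor planar subalgebra of the planar algebra of a finite-dimensional $C^*$-algebra is of this kind, and for Kac algebras our Proposition~\ref{universal} is close to their theorem. The 2-category of a Frobenius algebra is due to M\"uger \cite{Mu}, and the one we attach to a non-semisimple Hopf algebra is studied by Ghosh and Palcoux \cite{GP}. Our main tool is Schauenburg's bi-Galois theory \cite{Sc}. That the Heisenberg double is a Galois object related to $D(H)$ is known from Lu \cite{Lu} and Doi--Takeuchi \cite{DT}; we derive the form of this fact that we need. The passage to cocycles in Proposition~\ref{cocycle} follows the method of \cite[\S5]{AEGN}.

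\section{Preliminaries}

This section fixes conventions and defines $P(H)$ in the generality we require.

\subsection{Hopf algebras}
Standard facts may be found in \cite{Mo}. We write $\Delta(x)=x_1\otimes x_2$, and subscripts on $f\in H^*$ always refer to the coproduct of $H^*$. In any algebra, $l_b$ and $r_b$ denote left and right multiplication by $b$. For $a,x\in H$ and $f\in H^*$ put
\[
\tilde r_a(x)=x\,S^{-1}a,\qquad \rho_f(x)=x_1f(x_2),\qquad \theta_f(x)=f(x_1)x_2 .
\]
Then $H$ is a module algebra over $H^*$ by $\rho$ and over $H^{*op}$ by $\theta$, and these two actions are each other's commutants.

Fix a non-zero left integral $\lambda\in H^*$, so that $x_1\lambda(x_2)=\lambda(x)1$. The form $\lambda(xy)$ is non-degenerate. The modular function is the character $\alpha$ with $at=\alpha(a)t$ for right integrals $t\in H$. We will use the formula (see \cite{Ra})
\begin{equation}\label{nak}
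\lambda(xy)=\lambda(y\,\chi(x)),\qquad\text{where }\chi=S^2\rho_\alpha .
\end{equation}
To confirm the conventions, define $\chi$ by the first equation. Two uses of the identity $y_1\lambda(xy_2)=Sx_1\,\lambda(x_2y)$ give $\Delta\chi=(S^2\otimes\chi)\Delta$, and taking $y=t$ gives $\epsilon\chi=\alpha$.

In the semisimple case $S^2=id$, $\alpha=\epsilon$ and $n\ne0$ in $\kk$. There we fix a square root $\delta$ of $n$ and take $\lambda$ to be $\delta^{-1}$ times the trace of the regular representation; see \cite[\S2.1]{DK}.

\subsection{Galois actions}
An \emph{action} of a Hopf algebra $K$ on a non-zero finite-dimensional algebra $B$ means a left module algebra structure. It is \emph{Galois} if
\[
B\otimes K\to\End(B),\qquad b\otimes u\mapsto l_bu
\]
is bijective, that is, if $B$ is a right $K^*$-Galois object \cite[Ch.~8]{Mo}. Since the antipode is bijective, one may equally use $r_bu$ or $ul_b$ in place of $l_bu$. The action $\rho$ of $K$ on $K^*$ is Galois.

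For a Galois action, $B^K=\kk$. Moreover $B$ is a free $K$-module of rank one, by the Krull--Schmidt theorem applied to $\End(B)\cong B^{\oplus\dim B}$. We have the following \emph{cancellation} rule: if $u^j\in K$ are linearly independent and $\sum b_j(u^j\cdot x)=0$ for all $x$, then all $b_j$ vanish, and likewise for $\sum (u^j\cdot x)b_j$. In particular the coproduct of $K$ is determined by the equation $u\cdot(xy)=(u_1\cdot x)(u_2\cdot y)$.

\begin{lemma}[Schauenburg \cite{Sc}]\label{schau}
Given a Galois action of $K$ on $B$, the commutant $K'=\End_K(B)$ is a Hopf algebra whose action on $B$ is Galois, and $K''=K$. There is a linear monoidal equivalence from $K^{op}$-modules to $K'$-modules which takes the algebra $K^*$ to the algebra $B$, and takes $\rho_u$ to the action of $u$ for each $u\in K$.
\end{lemma}

In \cite{Sc} this reads as follows: $B$ is an $\mathcal L$-$K^*$-bi-Galois object for some Hopf algebra $\mathcal L$, and $B\,\square_{K^*}-$ is a monoidal equivalence from left $K^*$-comodules to left $\mathcal L$-comodules. To translate, note that $\mathcal L^{*op}=K'$ by dimension, and that the coaction identifies $B$ with $B\,\square_{K^*}K^*$.

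Let $E$ be a full matrix algebra and $C$ a finite-dimensional coalgebra. For $\pi:C\to E$ with convolution inverse $\bar\pi$, put $\Ad_\pi(c)(T)=\pi(c_1)T\bar\pi(c_2)$. This measures $E$ to itself. Given two such maps $\pi$ and $\pi'$, on $C$ and $C'$, the composite $\Ad_\pi(c)\Ad_{\pi'}(c')$ is $\Ad$ of the map $c\otimes c'\mapsto\pi(c)\pi'(c')$ on $C\otimes C'$.

\begin{lemma}\label{inner}
(1) Two invertible maps $\pi,\pi':C\to E$ have $\Ad_\pi=\Ad_{\pi'}$ if and only if $\pi'(c)=\pi(c_1)s(c_2)$ for some $s\in C^*$.

(2) An action of $K$ on $E$ of the form $\Ad_\pi$ is Galois if and only if $\bar\pi$ is bijective.
\end{lemma}

\begin{proof}
Both conditions in (1) say that $\bar\pi*\pi'$ takes central values. For (2), identify $\End(E)$ with $E\otimes E^{op}$. The map to be considered is the bijection $b\otimes u\mapsto b\pi(u_1)\otimes u_2$ followed by $id\otimes\bar\pi$.
\end{proof}

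\subsection{Planar algebras}
We need planar algebras whose boxes are kept upright, as in the rigid planar algebras of Burns \cite{Bu}. We take a \emph{planar algebra} to be a strict $\kk$-linear 2-category $P$ of the following kind. Its objects are the shadings $+$ and $-$. Its 1-cells are the alternating words in two letters $X$ and $\bar X$, where $X$ has $+$ on its left and $-$ on its right; the empty words are $1_\pm$. Its 2-cells are called \emph{boxes}. There are distinguished cups and caps
\[
\eta:1_+\to X\bar X,\quad \mu:\bar XX\to1_-,\qquad \kappa:1_-\to\bar XX,\quad \phi:X\bar X\to1_+,
\]
and each of the pairs $(\eta,\mu)$ and $(\kappa,\phi)$ satisfies the zigzag identities. A morphism is a linear 2-functor that fixes the words and preserves the cups and caps.

We write $P_{k,\pm}$ for the endomorphism algebra of the word of length $k$ with $\pm$ on its left. Bending strings gives isomorphisms between all spaces of boxes having the same positive number of strings. We call $P$ \emph{irreducible} if $P_{1,+}=\kk$.

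A box can be given a half turn in either direction. The boxes for which the two results agree form a planar subalgebra, and $P$ is \emph{pivotal} if this is all of $P$. The pivotal planar algebras are the planar algebras in Jones' sense that are used in \cite{DK}; see \cite{Gh}.

For invertible $z\in P_{1,+}$, the \emph{perturbation} $P[z]$ is obtained by replacing $\phi$ with $\phi(z\otimes id)$ and $\kappa$ with $(id\otimes z^{-1})\kappa$. This is a variant of a construction in \cite{DGG}.

Let $\phi$ be a Frobenius form on an algebra $B\neq0$, with dual bases satisfying
\[
\textstyle\sum_i e_i\,\phi(e^ix)=x=\sum_i\phi(xe_i)\,e^i .
\]
Define $\PP(B,\phi)$ by reading $X$ as ${}_\kk B_B$, $\bar X$ as ${}_BB_\kk$, words as tensor products and boxes as bimodule maps. Here $\eta$ is the unit, $\mu$ is the multiplication and $\kappa(b)=\sum be_i\otimes e^i$. Thus $(X\bar X)^j=B^{\otimes j}$, and $\PP(B,\phi)_{0,-}$ is the centre of $B$. The two half turns of $F\in\End(B)=\PP(B,\phi)_{2,+}$ are its two adjoints for the form $\phi(xy)$. They agree exactly when $F$ commutes with the Nakayama automorphism $\nu$, defined by $\phi(xy)=\phi(y\nu(x))$.

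If a Hopf algebra $L$ acts on $B$ and $\phi$ is invariant, then $b\mapsto\phi(b\,\cdot)$ is an isomorphism of $L$-modules $B\to B^*$. Hence the cups and caps are $L$-linear, and the $L$-linear boxes form a planar subalgebra $\PP(B,\phi)^L$. Hence also every invariant Frobenius form equals $\phi(z\,\cdot)$ for a unique invertible $z\in B^L=\PP(B,\phi)^L_{1,+}$, and
\begin{equation}\label{pert}
\PP(B,\phi(z\,\cdot))^L=\PP(B,\phi)^L[z].
\end{equation}

\subsection{The planar algebra of a Hopf algebra}
Let $\Lambda\neq0$ be a left integral in a Hopf algebra $K$. It is a $\theta$-invariant Frobenius form on $K^*$, and we define
\[
P(K)=P(K,\Lambda)=\PP(K^*,\Lambda)^{K^{op}} .
\]
Then $P(K)_{0,\pm}=P(K)_{1,\pm}=\kk$. Further, $P(K)_{2,+}=K$ by means of $\rho$, and $\eta\phi=\Lambda$. The symbol $P(H^*)$ will mean $P(H^*,\lambda)$.

\begin{lemma}\label{gen}
Let $K$ act on $B$, and let $\phi$ be a Frobenius form with $\Lambda\cdot b=\phi(b)1$. Let $R$ be a planar subalgebra of $\PP(B,\phi)$ containing the operators from $K$, with $R_{0,-}=\kk$. Let $Y\subseteq B$ be its space of boxes $1_+\to X\bar X$. Then $Y$ is a $K$-stable subalgebra, $R$ is generated by $K$ and $Y$, and $R_{2,+}=l_YK=r_YK$.
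\end{lemma}

\begin{proof}
The first assertion is clear. Any linear map $F:B^{\otimes j}\to B$ with $j\geq1$ satisfies
\begin{equation}\label{expand}
F(x^1,\dots,x^j)=\sum_iF(x^1,\dots,x^{j-1},e_i)(\Lambda_1\cdot e^i)(\Lambda_2\cdot x^j).
\end{equation}
If $F$ is in $R$ and $u\in K$, the map $\sum_iF(\dots,e_i)(u\cdot e^i)$ on $B^{\otimes(j-1)}$ is built from $F$, $u$, cups and caps, so it is in $R$. By induction, $F$ is a sum of maps $y(u^1\cdot x^1)\cdots(u^j\cdot x^j)$ with $y\in Y$ and $u^1,\dots,u^j\in K$. Every box with strings can be bent into such an $F$, so $K$ and $Y$ generate $R$. The case $j=1$ gives $R_{2,+}=l_YK$. The formula $F(x)=\sum_i(\Lambda_1\cdot x)(\Lambda_2\cdot e_i)F(e^i)$ similarly gives $R_{2,+}=r_YK$.
\end{proof}

So $P(K)$ is generated by $K$, and by cancellation $\dim P(K)_{k,\pm}=(\dim K)^{k-1}$ for $k\ge1$.

In the semisimple case, with $\epsilon(\Lambda)=\delta$ and $\delta^2=\dim K$, this is the planar algebra of Kodiyalam and Sunder \cite{KS}. Indeed, $\phi$ is then $\delta^{-1}$ times the regular trace of $K^*$, so $P(K)$ is pivotal and both loops have value $\delta$. The other defining relations, listed in \cite[\S2.3]{DK}, hold as well. Relations (L), (U), (C) and (E) express that $K^*$ is a module algebra. Relation (I) is $\eta\phi=\Lambda$, and (A) is $\phi((u\cdot x)y)=\phi(x(Su\cdot y))$. Relation (T) holds because closing one string of $u$ gives a scalar, while closing both gives $\tr(\rho_u)$. The resulting morphism onto $P(K)$ is bijective because the dimensions agree.

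\subsection{Cabling}
The cabling $\cab m$ of $P$ is obtained by substituting for $X$ the word $X_m=X\bar XX\cdots$ of length $m$, substituting for $\bar X$ the conjugate word, and nesting the cups and caps. For pivotal $P$ this is the cabling of \cite{DK}, and it is pivotal. The next lemma puts cablings in a convenient form.

\begin{lemma}\label{morita}
Let $L$ act on an algebra $C$. Let $W$ and $\bar W$ be equivariant right and left $C$-modules, with $W$ free of finite non-zero rank. Suppose given $L$-linear cups and caps for them that satisfy the zigzag identities. Then $L$ acts on the algebra $B=W\otimes_C\bar W\cong\End_C(W)$, and the cap $\phi:B\to\kk$ is an invariant Frobenius form. The planar algebra of $L$-linear bimodule maps between words in $W,\bar W$ is isomorphic to $\PP(B,\phi)^L$, by the restriction of the isomorphism for $L=\kk$.
\end{lemma}

\begin{proof}
The pair $(\eta,\mu)$ identifies $\bar W$ with $\Hom_C(W,C)$. So $W$ and $\bar W$ are mutually inverse equivariant Morita bimodules between $B$ and $C$. Apply $W\otimes_C-$ to each word with $-$ on its left, and $-\otimes_C\bar W$ to each word with $-$ on its right. This is bijective on bimodule maps and on $L$-linear ones. It respects tensor products because $\bar W\otimes_BW\cong C$. It takes $W,\bar W$ to ${}_\kk B_B,{}_BB_\kk$, takes $\eta,\mu$ to the unit and multiplication of $B$, and leaves $\phi$ unchanged. By the zigzag identities, the image of $\kappa$ supplies dual bases for $\phi$.
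\end{proof}

From now on $A=H^{*op}$. Apply the lemma to the word $W=X_m$ of $P(H^*)=\PP(H,\lambda)^A$, with $C=\kk$ for even $m$ and $C=H$ for odd $m$. We obtain
\begin{equation}\label{cable}
\cab m(H^*)=\PP(B_m,\phi_m)^A,\qquad B_{2j}=\End(H^{\otimes j}),\quad B_{2j+1}=\End_H(H^{\otimes j}\otimes H).
\end{equation}
As an $A$-module, $B_m=H^{\otimes m}$ is free. In the semisimple case $\lambda$ is a trace, so $\phi_{2j}=\tr$ on $M_{n^j}(\kk)$ and $\phi_{2j+1}=\tr\otimes\lambda$ on $M_{n^j}(H)$. Thus in that case $\phi_m$ is $\delta^{-m}$ times the regular trace of $B_m$.

\subsection{The Drinfeld double}
We take $D(H)$ to be the coalgebra $H^{*cop}\otimes H$, with $f\otimes a$ written $fa$. It contains $H^{*cop}$ and $H$ as Hopf subalgebras, and
\begin{equation}\label{double}
af=f_1(S^{-1}a_3)\,f_3(a_1)\,f_2a_2 .
\end{equation}
The map $f\otimes a\mapsto f\,Sa$ is an isomorphism from the Hopf algebra $\tilde D(H)$ of \cite{DK} to this one.

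\section{The planar algebra morphisms}

The following proposition describes every morphism from the planar algebra of a Hopf algebra to a cabling.

\begin{proposition}\label{classify}
Fix $m\ge1$, a Hopf algebra $K$ and a left integral $\Lambda\ne0$ in $K$. Restriction to $P(K)_{2,+}$ is a bijection between
\begin{enumerate}
\item pairs $(z,\Psi)$ consisting of an invertible $z\in P(H^*)_{m,+}$ and a morphism $\Psi:P(K,\Lambda)\to\cab m(H^*)[z]$, and
\item Galois actions of $K$ on $B_m$ that commute with the action of $A$.
\end{enumerate}
The element $z$ is determined by $\Lambda\cdot b=\phi_m(zb)1$. For each such pair, $\dim K=n^m$, the Hopf algebra $K'$ contains $A$ as a Hopf subalgebra, and $\Psi$ is an isomorphism onto the planar algebra of $K'$-linear boxes. If $H$ and $K$ both fall under the semisimple case and $\epsilon(\Lambda)=\delta^m$, then $z=1$.
\end{proposition}

We deduce this from a universal property of $P(K)$.

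\begin{proposition}\label{universal}
Let $\phi$ be a Frobenius form on an algebra $B\ne0$. Restriction to $P(K)_{2,+}$ is a bijection from the morphisms $P(K,\Lambda)\to\PP(B,\phi)$ to the Galois actions of $K$ on $B$ with $\Lambda\cdot b=\phi(b)1$. Each such morphism is an isomorphism onto $\PP(B,\phi)^{K'}$.
\end{proposition}

\begin{proof}
A morphism restricts to an algebra map $K\to\End(B)$, which determines it by Lemma~\ref{gen}. The module algebra axioms and the equation $\Lambda=\eta\phi$ are relations between boxes of $P(K)$. So we get an action on $B$ with $\Lambda\cdot b=\phi(b)1$.

In $K^*$, equation \eqref{expand} for $F=id$ and cancellation give
\begin{equation}\label{depth}
\sum_ie_i(\Lambda_1\cdot e^i)\otimes\Lambda_2=1\otimes1 .
\end{equation}
For $u\in K$, the element $\sum e_i(u\cdot e^i)$ is a box $1_+\to X\bar X$ built from $u$, cups and caps. So the morphism carries \eqref{depth} to the same identity in $B\otimes K$. Now define a map to the smash product by
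\[
\Gamma:\End(B)\to B\rtimes K,\qquad \Gamma(F)=\sum_iF(e_i)\,\Lambda\,e^i .
\]
The element $\Gamma(F)$ acts on $B$ as $F$. Since $\Lambda$ is a left integral, $\Gamma$ is a map of left $B\rtimes K$-modules, and $\Gamma(id)=1$ by \eqref{depth}. Hence $\Gamma$ is inverse to the natural map $B\rtimes K\to\End(B)$, and the action is Galois.

Conversely, take a Galois action with $\Lambda\cdot b=\phi(b)1$. The equivalence of Lemma~\ref{schau} takes the algebra $K^*$ to $B$ and respects the action of $\Lambda$. It therefore takes the Frobenius form of $K^*$ to $\phi$. A planar algebra $\PP(B,\phi)^L$ is defined entirely in terms of the monoidal category of $L$-modules, the algebra $B$ in it and the morphism $\phi$, since tensor products over $B$ are cokernels. So the equivalence induces an isomorphism $P(K,\Lambda)\to\PP(B,\phi)^{K'}$, and this restricts to the given action.
\end{proof}

\begin{proof}[Proof of Proposition \ref{classify}]
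By \eqref{pert}, \eqref{cable} and Proposition~\ref{universal}, a pair $(z,\Psi)$ yields a Galois action that commutes with $A$ and satisfies $\Lambda\cdot b=\phi_m(zb)1$. This action determines the pair.

Now start with an action as in (2). Since $\Lambda\cdot b\in B_m^K=\kk$, we may define $\phi$ by $\Lambda\cdot b=\phi(b)1$. This functional is $A$-invariant. It is a Frobenius form, because $\phi(b\,\cdot)=0$ means $\Lambda l_b=0$, which forces $b=0$. So $\phi=\phi_m(z\,\cdot)$ for an invertible $z\in B_m^A$. The algebra map $A\to K'$ is injective because $B_m$ is free over $A$, and it preserves coproducts by cancellation. Hence the image $\PP(B_m,\phi)^{K'}$ of the morphism given by Proposition~\ref{universal} lies in $\cab m(H^*)[z]$.

For the last assertion, note that $l_{u\cdot b}=u_1\,l_b\,Su_2$ and that $S^2=id$ on $K$. Hence $\tr(l_{u\cdot b})=\epsilon(u)\tr(l_b)$. With $u=\Lambda$ this reads $n^m\phi(b)=\delta^m\tr(l_b)$, so $\phi=\phi_m$.
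\end{proof}

For even $m$, the Hopf algebras $K$ that occur can be described without reference to $B_m$. By a \emph{cocycle} on a Hopf algebra $L$ we mean a convolution-invertible bilinear form $\sigma$ such that the product $x\bullet y=x_1y_1\,\sigma(x_2,y_2)$ is associative with unit $1$. Call the resulting algebra $L_\sigma$. The identity map $\pi:L\to L_\sigma$ is convolution-invertible \cite[\S7.2]{Mo}. We say that $\sigma$ is \emph{non-degenerate} if $L_\sigma$ is a full matrix algebra over $\kk$.

\begin{proposition}\label{cocycle}
Let $m$ be even. Let $L$ be a Hopf algebra of dimension $n^m$ containing $A$, with a non-degenerate cocycle $\sigma$ that is trivial on $A\otimes A$. Then $\Ad_\pi$ is a Galois action of $L$ on $L_\sigma$, and $P(L')$ embeds in a perturbation of $\cab m(H^*)$. Every $K$ for which $P(K)$ maps to a perturbation of $\cab m(H^*)$ is isomorphic to such an $L'$.
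\end{proposition}

\begin{proof}
We have
\begin{equation}\label{proj}
\pi(x)\pi(y)=\pi(x_1y_1)\,\sigma(x_2,y_2),
\end{equation}
so $\Ad_\pi$ is an action by Lemma~\ref{inner}(1). Equation \eqref{proj} also gives $\pi(Sx_1)\pi(x_2)=\sigma(Sx_1,x_2)1$, whence $\pi(Sx)=\sigma(Sx_1,x_2)\bar\pi(x_3)$. Thus $\bar\pi$ is onto, and the action is Galois by Lemma~\ref{inner}(2).

Write $L_\sigma=\End(U)$. The restriction of $\pi$ to $A$ is a representation on $U$. With the coaction $\Delta$, the space $L_\sigma\cong U^{\oplus\dim U}$ is a left $(L,A)$-Hopf module. It is therefore free over $A$, by the Nichols--Zoeller theorem \cite[\S3.1]{Mo}. The module $H^{\otimes m/2}$ is free and has the same dimension as $U$, so $U\cong H^{\otimes m/2}$ by Krull--Schmidt. Hence $L_\sigma\cong B_m$ as $A$-module algebras, and Proposition~\ref{classify} applies to $L'$.

Conversely, given $K$, put $L=K'\supseteq A$. By the Skolem--Noether theorem for Hopf algebra actions \cite[\S6.2]{Mo}, $L$ acts on the matrix algebra $B_m$ by $\Ad_\pi$ for some invertible $\pi$. By Lemma~\ref{inner}(1), $\pi|_A$ differs from the representation of $A$ on $H^{\otimes m/2}$ by a unit of $A^*$. Units lift along the surjection $L^*\to A^*$ of finite-dimensional algebras, so we may assume that $\pi|_A$ is that representation. Lemma~\ref{inner}(1) now gives \eqref{proj} for an invertible $\sigma$ that is trivial on $A\otimes A$. Thus $\pi(L)$ is a unital subalgebra of $B_m$. The finite-dimensional convolution algebra $\Hom(L,\pi(L))$ then contains $\bar\pi$, and $\bar\pi$ is bijective by Lemma~\ref{inner}(2). So $\pi$ is bijective, $\sigma$ is a cocycle, $L_\sigma\cong B_m$ and $K=L'$.
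\end{proof}

\section{The embedding of the double}

Put $E=\End(H)$, and let $\psi(T)=\tr(S^2T)$ for $T\in E$. In \eqref{cable}, the algebra $B_2=H\otimes H$ is identified with $E$ by $x\otimes y\mapsto x\,\lambda(y\,\cdot)$, and $A$ acts on it by $\Ad_\theta$.

\begin{proposition}\label{embed}
The formulae
\begin{equation}\label{act}
a\cdot T=\tilde r_{a_1}T\,\tilde r_{Sa_2},\qquad f\cdot T=\rho_{f_2}T\rho_{S^{-1}f_1}
\end{equation}
define a Galois action of $D(H)$ on $E$ that commutes with $A$. For a unique left integral $\Lambda$ of $D(H)$, it extends to an injective morphism
\[
\Psi:P(D(H),\Lambda)\to\cab2(H^*)[\alpha^{-1}]=\PP(E,\psi)^A .
\]
The commutant $D(H)'$ is a second copy of $D(H)$, acting by
\begin{equation}\label{act2}
a\triangleright T=\Ad_l(a)(T),\qquad f\triangleright T=\Ad_\theta(S^{-1}f)(T).
\end{equation}
\end{proposition}

\begin{proof}
Evaluating on an element of $H$, one checks that
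\begin{align}
\tilde r_a\rho_f&=\rho_{f_1}\tilde r_{a_2}\,f_2(a_1),\label{c1}\\
\theta_f\tilde r_a&=\tilde r_{a_1}\theta_{f_1}\,f_2(S^{-1}a_2),\label{c2}\\
\rho_fl_a&=l_{a_1}\rho_{f_2}\,f_1(a_2).\label{c3}
\end{align}
We regard $l$ and $\tilde r$ as maps on the coalgebra $H$, $\theta$ as a map on $H^*$, and $\rho$ as a map on $H^{*cop}$. The two formulae in \eqref{act} are then the actions $\Ad_{\tilde r}$ and $\Ad_\rho$.

Define $\pi:D(H)\to E$ by $\pi(fa)=\rho_f\tilde r_a$, so that $\Ad_\pi(fa)=\Ad_\rho(f)\Ad_{\tilde r}(a)$. By \eqref{double} and \eqref{c1},
\[
\pi(a_1f_2)\,f_1(a_2)=f_1(a_4S^{-1}a_3)\,f_3(a_1)\,\rho_{f_2}\tilde r_{a_2}=\tilde r_a\rho_f .
\]
Lemma~\ref{inner}(1) for the coalgebra $H\otimes H^{*cop}$ now gives $\Ad_{\tilde r}(a)\Ad_\rho(f)=\Ad_\pi(af)$. So $\Ad_\pi$ is an action of $D(H)$. The map $\bar\pi(fa)=r_a\rho_{S^{-1}f}$ is bijective because $\rho$ is a Galois action on $H$. Hence $\Ad_\pi$ is Galois.

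By \eqref{c2}, \eqref{c3} and Lemma~\ref{inner}(1), $\Ad_\theta$ commutes with $\Ad_{\tilde r}$ and $\Ad_l$ commutes with $\Ad_\rho$. Also $\theta$ commutes with $\rho$, and $l$ with $\tilde r$. Thus the operators \eqref{act2} lie in $D(H)'$. Since $S\tilde r_aS^{-1}=l_a$ and $S\rho_fS^{-1}=\theta_{S^{-1}f}$, they are obtained by transporting \eqref{act} along the automorphism $T\mapsto STS^{-1}$ of $E$. They therefore form a faithful action of $D(H)$, which exhausts $D(H)'$ by dimension.

From $S^2l_a=l_{S^2a}S^2$ and $S^2\theta_f=\theta_{S^{-2}f}S^2$ we get
\[
l_{Sa_2}S^2l_{a_1}=\epsilon(a)S^2,\qquad \theta_{S^{-1}f_2}S^2\theta_{f_1}=f(1)S^2 .
\]
So $\psi$ is invariant under $\triangleright$. The invariant functionals form a line, as $E$ is free of rank one. For a left integral $\Lambda\ne0$, the map $T\mapsto\Lambda\cdot T\in\kk$ is a non-zero element of that line. Hence exactly one $\Lambda$ satisfies $\Lambda\cdot T=\psi(T)1$.

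Finally, $\phi_2(x\otimes y)=\lambda(xy)=\lambda(y\chi(x))$ by \eqref{nak}. This says that $\phi_2(T)=\tr(S^2\rho_\alpha T)$, so $\psi(T)=\phi_2(\rho_\alpha^{-1}T)$. Proposition~\ref{classify} now gives $\Psi$, with $z=\alpha^{-1}$.
\end{proof}

In the semisimple case $\epsilon(\Lambda)=\psi(id)=n$, and \eqref{act} becomes
\[
a\cdot(x\otimes y)=x\,Sa_1\otimes a_2y,\qquad f\cdot(x\otimes y)=\rho_{f_2}(x)\otimes\rho_{f_1}(y).
\]
These operators are the elements $\epsilon\rtimes a\rtimes\epsilon$ and $f_2\rtimes1\rtimes f_1$ of $P(H^*)_{4,+}\cong H^*\rtimes H\rtimes H^*$. So $\Psi$ is then the embedding of \cite{DK}.

Proposition~\ref{embed} also shows that Proposition~\ref{classify} is not vacuous for any $m$. The fundamental theorem of Hopf modules gives $X\bar XX\cong X^{\oplus n}$ in $P(H^*)$. Hence $B_{m+2}\cong B_m\otimes M_n(\kk)$, with $A$ acting trivially on the second factor. Tensor products of Galois actions are Galois, so $K=D(H)^{\otimes j}$ occurs for $m=2j$ and $K=H^*\otimes D(H)^{\otimes j}$ occurs for $m=2j+1$.

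We next justify the two adjustments mentioned in the introduction.

\begin{proposition}\label{sharp}
(1) $P(D(H))$ is pivotal if and only if $S^2=id$ on $H$. In that case $\cab2(H^*)[\alpha^{-1}]$ is pivotal too.

(2) The action \eqref{act} extends, for some integral, to a morphism into the unperturbed $\cab2(H^*)$ if and only if $H$ is unimodular.

(3) If $H$ is a Taft algebra, there is no morphism $P(D(H))\to\cab m(H^*)$ for any $m$ and any choice of integrals.
\end{proposition}

\begin{proof}
(1) The Nakayama automorphism of any non-zero multiple of $\psi$ is $T\mapsto S^2TS^{-2}$. It conjugates the action \eqref{act} of $a$ to that of $S^2a$. The action is faithful, so pivotality forces $S^2=id$. Conversely, if $S^2=id$ then $\psi$ is a trace. By Lemma~\ref{gen}, $\PP(E,\psi)$ is generated by $\End(E)$, so it is pivotal, and so are its subalgebras.

(2) For the integral $c\Lambda$, Proposition~\ref{classify} gives $z=c\alpha^{-1}$. This is the identity exactly when $c=1$ and $\alpha=\epsilon$.

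(3) Let $q$ be a primitive $N$-th root of unity with $N\ge2$. The Taft algebra is generated by a grouplike $g$ and an element $x$, with $g^N=1$, $x^N=0$, $gx=qxg$ and $\Delta x=x\otimes1+g\otimes x$. Here $S^2x=q^{-1}x$, so $P(D(H))$ is not pivotal. The right integral $x^{N-1}\sum_ig^i$ shows that $\alpha(g)=q^{-1}$ and $\alpha(x)=0$. Thus $\chi$ and $\theta_\alpha$ agree on $g$ and $x$, so they are equal. It follows that $\chi$ commutes with every $\rho_f$. Hence $P(H^*)$ and its cablings are pivotal. A morphism from $P(D(H))$ to one of them would be injective by Proposition~\ref{classify}, which is impossible.
\end{proof}

\section{Characterisation of the image}

Let $Q$ be the image of the morphism $\Psi$ of Proposition~\ref{embed}. Let $\TT$ be the planar algebra of \emph{all} linear maps between words in the vector spaces $W=\bar W=H$, with caps
\[
\mu(y\otimes x)=\lambda(yx),\qquad \phi(x\otimes y)=\lambda(y\,S^2x)\qquad(x\in W,\ y\in\bar W).
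\]
When $S^2=id$ this is the usual tensor planar algebra. By \eqref{nak}, the boxes of $\TT$ that are linear for the action $\theta$ of $A$ form exactly $\cab2(H^*)[\alpha^{-1}]$. We also let $H$ act, by $x\mapsto ax$ on $W$ and by $y\mapsto y\,Sa$ on $\bar W$. Both caps, and hence both cups, are $H$-linear. So the $H$-linear boxes form a planar subalgebra $\TT^H$.

\begin{proposition}\label{image}
The planar algebra $\TT^H$ is isomorphic to a perturbation of $\cab2(H^{op})$, and in the semisimple case to $\cab2(H^{op})$ itself. Inside $\TT$,
\[
Q=\cab2(H^*)[\alpha^{-1}]\ \cap\ \TT^H .
\]
Explicitly, regard boxes of colour $(k,\pm)$ as maps from $1_\pm$, so that those of the cabling are the $A$-invariant tensors $Z=\sum x^1\otimes\cdots\otimes x^{2k}$ in $H^{\otimes2k}$. Then $Z$ lies in $Q_{k,+}$, respectively $Q_{k,-}$, if and only if for all $a\in H$,
\begin{align}
\textstyle\sum a_1x^1\otimes x^2Sa_2\otimes\cdots\otimes a_{2k-1}x^{2k-1}\otimes x^{2k}Sa_{2k}&=\epsilon(a)Z,\label{plus}\\
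\text{respectively}\quad\textstyle\sum x^1Sa_1\otimes a_2x^2\otimes\cdots\otimes x^{2k-1}Sa_{2k-1}\otimes a_{2k}x^{2k}&=\epsilon(a)Z.\label{minus}
\end{align}
\end{proposition}

\begin{proof}
Lemma~\ref{morita} identifies $\TT$ with $\PP(E,\psi)$, compatibly with $A$-linearity and with $H$-linearity. The induced actions on $E$ are $\Ad_\theta$ and $\Ad_l$. By Propositions~\ref{classify} and~\ref{embed}, $Q$ consists of the boxes that are linear for $\triangleright$. The Hopf algebra $D(H)'$ is generated by its Hopf subalgebras $\Ad_\theta(A)$ and $\Ad_l(H)$, so $Q$ is the stated intersection. Equations \eqref{plus} and \eqref{minus} spell out $H$-linearity.

Now apply \eqref{cable} with $H^{*cop}$ in place of $H$. Its dual is $H^{op}$, and the role of $A$ is played by $H$. The algebra $B_2$ becomes the endomorphism algebra of a free $H$-module of rank one, so it is isomorphic to $E$ with the action $\Ad_l$. Thus $\cab2(H^{op})\cong\PP(E,\phi')^H$ for some invariant Frobenius form $\phi'$, and $\TT^H$ is a perturbation of it by \eqref{pert}. In the semisimple case $\phi'=\tr=\psi$.
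\end{proof}

When $H$ is semisimple it is enough to impose \eqref{plus} or \eqref{minus} for the normalised integral $a=h$. This gives a single fixed point equation, as in \cite{DK}.

\section{Intermediate planar algebras}

We now determine the position of $Q$ among the planar subalgebras of $\TT$. Say that a planar algebra has \emph{depth two} if the identity of $X\bar XX$ is a sum of boxes that factor through $X$. By the fundamental theorem of Hopf modules, every $P(K)$ has depth two.

\begin{proposition}\label{lattice}
(1) The planar algebras between $Q$ and $\TT$ are in order-reversing bijection with the Hopf subalgebras of $D(H)$. Those between $Q$ and $\cab2(H^*)[\alpha^{-1}]$ are in order-reversing bijection with the Hopf subalgebras of $H$.

(2) Among the planar subalgebras of $\TT$, $Q$ is a maximal irreducible one and a minimal one of depth two.

(3) For $H=\mathbb C[\mathbb Z_2\times\mathbb Z_2]$, the planar algebra $P(\mathbb C[\mathbb Z_4\times\mathbb Z_4])$ embeds in both $\cab2(H^*)$ and $\cab2(H^{op})$, but it has no morphism to or from $P(D(H))$.
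\end{proposition}

The first part rests on a Galois correspondence that applies to every embedding in an even cabling. We use Skryabin's theorem \cite[Theorem 6.1]{Sk} that a finite-dimensional Hopf algebra is free, on either side, over each of its one-sided coideal subalgebras. We also use the fact that an algebra equals its bicommutant on any module that is a generator.

\begin{lemma}\label{galois}
Let $K$ have a Galois action on an algebra $B$ with centre $\kk$. Define $\phi$ by $\Lambda\cdot b=\phi(b)1$, and put $L=K'$. Then $M\mapsto\PP(B,\phi)^M$ is an order-reversing bijection from the Hopf subalgebras of $L$ to the planar algebras between $\PP(B,\phi)^L$ and $\PP(B,\phi)$.
\end{lemma}

\begin{proof}
The module $B\cong L$ is free over $M$. So $M$ is recovered as the commutant of $\End_M(B)=\PP(B,\phi)^M_{2,+}$, and only surjectivity remains to be proved.

Let $R$ be an intermediate planar algebra, and let $Y$ be as in Lemma~\ref{gen}. Let $M\subseteq L$ be the commutant of $N=R_{2,+}=l_YK=r_YK$. Thus $M$ consists of the left $Y$-linear elements of $L$, and also of the right $Y$-linear ones. For $v\in M$, $y\in Y$ and $b,x\in B$,
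\[
(v_1\cdot(yb))(v_2\cdot x)=v\cdot(ybx)=y(v_1\cdot b)(v_2\cdot x).
\]
Cancellation gives $\Delta(v)\in M\otimes L$. Right $Y$-linearity gives $\Delta(v)\in L\otimes M$ in the same way. So $M$ is a sub-bialgebra, and being finite-dimensional it is a Hopf subalgebra.

We claim that $Y=B^M$. The claim involves only the algebra $B$ in the category of $K$-modules, its subalgebra $Y$ and its endomorphisms $L$. By Lemma~\ref{schau} applied to $L$, we may therefore assume that $B=L^*$ and $K=L^{op}$. Then $Y$ is a coideal subalgebra of $L^*$, so $B$ is a free left $Y$-module. Since $u\otimes b\mapsto ul_b$ is bijective and $N=Kl_Y$, the left $N$-module $\End(B)\cong B^{\oplus\dim B}$ is free. Hence $B$ is a generator for $N$, and $N$ is the commutant of $M$. If $b\in B^M$, then $l_b$ commutes with $M$, so $b=l_b(1)\in N(1)=Y$. The inclusion $Y\subseteq B^M$ is clear, and the claim follows.

By Lemma~\ref{gen}, both $R$ and $\PP(B,\phi)^M$ are generated by $K$ and $Y$. So they are equal.
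\end{proof}

\begin{proof}[Proof of Proposition \ref{lattice}]
(1) The first statement is Lemma~\ref{galois} for $B=E$. By \eqref{act2}, the cabling corresponds to $H^{*cop}\subseteq D(H)$. A Hopf subalgebra $M\supseteq H^{*cop}$ is a Hopf submodule of the left $H^{*cop}$-Hopf module $H^{*cop}\otimes H$. So $M=H^*H_0$, where $H_0=M\cap H$ is a Hopf subalgebra of $H$. Conversely, \eqref{double} shows that $H^*H_0$ is a Hopf subalgebra for every such $H_0$.

(2) An irreducible planar subalgebra containing $Q$ has $Y=\kk$, so it equals $Q$ by Lemma~\ref{gen}. Suppose that $R\subseteq Q$ has depth two, say $id=\sum s_it_i$ with $t_i:X\bar XX\to X$ and $s_i:X\to X\bar XX$ in $R$. Any box $t:X\bar XX\to X$ of $Q$ equals $\sum(ts_i)t_i$, and each $ts_i$ is a scalar. Hence $R_{2,+}=Q_{2,+}$, and $R=Q$.

(3) Here $H$, $H^*$, $H^{op}$ and $A$ are all isomorphic. Choose $U,V\in M_4(\mathbb C)$ with $U^4=V^4=1$ and $UV=iVU$. The monomials in $U,V$ form a basis, so conjugation is a Galois action of $K=\mathbb C[\mathbb Z_4^2]$ by Lemma~\ref{inner}(2). The matrices $U^2$ and $V^2$ commute, and $U^2$, $V^2$, $U^2V^2$ have trace zero. So they define the regular representation of $\mathbb Z_2^2$. This identifies $M_4(\mathbb C)$ with $B_2$ in such a way that $K$ commutes with $A$, and Proposition~\ref{classify} gives the embedding.

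A morphism between $P(K)$ and $P(D(H))$, in either direction, would be injective by Proposition~\ref{universal}. On boxes of colour $(2,+)$ it would be a Hopf algebra isomorphism between $\mathbb C[\mathbb Z_4^2]$ and $D(H)=\mathbb C[\mathbb Z_2^4]$, and there is none.
\end{proof}

\section{The main theorem}

Our results combine into the following statement.

\begin{theorem}
Let $H$ be a finite-dimensional Hopf algebra over any field, with modular function $\alpha$.
\begin{enumerate}
\item The action \eqref{act} extends to an injective planar algebra morphism
\[
P(D(H))\longrightarrow\cab2(H^*)[\alpha^{-1}].
\]
For unimodular $H$ the target is $\cab2(H^*)$, whereas for a Taft algebra there is no morphism to any unperturbed cabling of $P(H^*)$. Both sides are planar algebras in Jones' sense if and only if $S^2=id$.
\item The image is given by \eqref{plus} and \eqref{minus}. It is the intersection, in $\TT$, of the target with a perturbation of $\cab2(H^{op})$. In the semisimple case,
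\[
P(D(H))\cong\cab2(H^*)\cap\cab2(H^{op}).
\]
\item The planar algebras between the image and the target are in order-reversing bijection with the Hopf subalgebras of $H$.
\item For every Hopf algebra $K$ and every $m\ge1$, the morphisms from $P(K)$ to perturbations of $\cab m(H^*)$ correspond bijectively to the Galois actions of $K$ on $B_m$ that commute with $H^{*op}$. Each is injective, and its image consists of the $K'$-linear boxes. For even $m$, the Hopf algebras $K$ that occur are those of Proposition~\ref{cocycle}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Propositions~\ref{embed} and~\ref{sharp}. Parts (2) and (3) are Propositions~\ref{image} and~\ref{lattice}. Part (4) is Propositions~\ref{classify} and~\ref{cocycle}.
\end{proof}

Two remarks remain. The first concerns the question in \cite{DK}. By (2), $P(D(H))$ is the fibre product of the two cablings over $\TT$: any two morphisms into them that agree in $\TT$ factor uniquely through it. It is also a minimal common subalgebra of depth two. Proposition~\ref{lattice}(3) shows that it need be neither initial nor final among all planar algebras mapping to both cablings.

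Secondly, Proposition~\ref{sharp}(2) concerns the particular action \eqref{act}. For a given non-unimodular $H$, some other action might embed $P(D(H))$ in the unperturbed cabling. Proposition~\ref{classify} says exactly which actions would do so, but we have no simpler criterion in terms of $H$ alone.

\end{document}
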